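# Sharp threshold for maximum likelihood in high-order Ising models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Ising model on $d$ spins with all interactions of order at most $q$, and ask how many uniformly random observations are needed for its maximum likelihood estimator to exist. Equivalently, we ask how many random points of the hypercube can all be global maximizers of one non-constant polynomial of degree $q$. Bogdan, Bosy and Skalski treated the extreme values of $q$ and left the general case open. We prove that for $\log d\ll q\ll d$ there is a sharp threshold at
$$n=\frac{1}{2d\log 2}\binom dq$$
observations. This is the value predicted by replacing the marginal polytope with a Gaussian polytope. For fixed $q\ge3$, where previous bounds placed the threshold between $d^{\lfloor q/2\rfloor}$ and $d^q\log d$, we show that it is $d^{q-1}$ up to a factor $\log d$.

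## 1 Introduction and main results

### 1.1 The existence problem

Let $Q=\{-1,1\}^d$ and $\chi_S(x)=\prod_{j\in S}x_j$. The *Ising model of order $q$* is the family of laws
$$p_\theta(x)\propto\exp\Big(\sum_{1\le|S|\le q}\theta_S\chi_S(x)\Big),\qquad x\in Q .$$
Given observations $X_1,\dots,X_n\in Q$, the likelihood need not attain its supremum. The obstruction is the following.

**Definition 1.1 (Exposed sample).** The sample is *exposed* if some non-constant polynomial $H:Q\to\mathbb R$ of degree at most $q$ satisfies $H(X_i)=\max_QH$ for all $i$.

The maximum likelihood estimator (MLE) exists if and only if the sample is not exposed, see [3, Theorem 9.13] and [4, Theorem 2.2]. Geometrically, an exposed sample lies on a proper face of the *marginal polytope*, the convex hull of the vectors $\varphi(x)=(\chi_S(x))_{1\le|S|\le q}$. Adding observations can only help the MLE to exist.

**Problem 1.2 ([4, Section 5]).** For $X_1,\dots,X_n$ independent and uniform on $Q$, find the threshold in $n$ for the existence of the MLE.

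### 1.2 Related works

The existence of the MLE in log-linear models goes back to Haberman [9], and its polyhedral description is developed in [8, 18]. Bogdan, Bosy and Skalski [4] studied random samples. They settled the cases $q\in\{1,d-1,d\}$, and noted that sharp thresholds for general $q$ appear to be hard. Deterministic questions have been considered as well: Skalski and Stroiński [13] bound the size of the smallest non-exposed sets, and Kahle [10] studies the worst-case neighborliness of marginal polytopes.

For fixed $q$, the best bounds on Problem 1.2 that we know of are far apart. If $n<\binom d{\lfloor q/2\rfloor}$, a nonzero polynomial $g$ of degree $\lfloor q/2\rfloor$ vanishes on the sample, and $-g^2$ exposes it. In the other direction, Austrin and Håstad [1] showed that $C_qd^q\log d$ random points support a $q$-wise uniform distribution with high probability. Such a sample cannot be exposed.

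**Associative memories --** The *Hebbian* polynomial $\sum_i\sum_{|S|=q}\chi_S(X_i)\chi_S$ is known to store about $d^{q-1}/\log d$ patterns as local maxima, and about $d^{q-1}$ patterns if errors are allowed [2, 11]. It does not expose the sample, since it takes different values at different sample points.

**Gaussian polytopes --** Donoho and Tanner [7] studied the convex hull of $N$ Gaussian points in $\mathbb R^D$. They showed that, as $D/N$ becomes small, a typical set of vertices stops spanning a face at size $D/(2\log(N/D))$. Taking $N=2^d$ and $D=\binom dq$ suggests an answer to Problem 1.2, although the marginal polytope is deterministic and has highly correlated vertices.

### 1.3 Main results

**Notation --** We write $D=\binom dq$, and logarithms are natural. The order $q=o(d)$ is either fixed or tends to infinity. "W.h.p." means with probability tending to $1$ as $d\to\infty$. The letters $C,c$ denote positive constants independent of $d$, and $\mathrm{Id}$ is the identity matrix. We set $\rho(x,y)=x\cdot y/d$, and $x^A$ is the point $x$ with the coordinates in $A$ flipped. We use $\mathbb E$ for the expectation over the sample and $\langle\cdot\rangle$ for uniform averages over $Q$.

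#### 1.3.1 The existence phase

Let $I(\rho)=\frac{1+\rho}2\log(1+\rho)+\frac{1-\rho}2\log(1-\rho)$. For fixed $q$ define
$$b_q=\inf_{0<\rho\le1}I(\rho)(1+\rho^{-q}).$$
These constants increase to $2\log2$, and we set $b_q=2\log 2$ when $q\to\infty$.

**Theorem 1.3 (Existence).** Let $5\le q=o(d)$. If $\liminf nd/D>1/b_q$, then the MLE exists w.h.p. For $q\in\{3,4\}$, the MLE exists w.h.p. if $n/d^{q-1}\to\infty$.

#### 1.3.2 The non-existence phase

**Theorem 1.4 (Non-existence, growing order).** Assume that $q/\log d\to\infty$, $q=o(d)$, and $\limsup nd/D<1/(2\log2)$. Then w.h.p. there is a polynomial of degree at most $q$ whose set of maximizers is exactly $\{X_i\}_{i\le n}$ if $q$ is odd, and $\{\pm X_i\}_{i\le n}$ if $q$ is even.

**Theorem 1.5 (Non-existence, fixed order).** The same conclusion holds for fixed $q\ge3$ if $n=o(d^{q-1}/\log d)$.

Theorems 1.3 and 1.4 together give our answer to Problem 1.2.

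**Corollary 1.6 (Sharp threshold).** Let $\log d\ll q\ll d$ and $nd/D\to\alpha$. Then
$$\mathbb P[\text{the MLE exists}]\longrightarrow\begin{cases}0&\text{if }\alpha<1/(2\log2),\\ 1&\text{if }\alpha>1/(2\log 2).\end{cases}$$

### 1.4 Discussion and consequences

The model has $(1+o(1))D$ parameters, so the MLE appears when the sample size is smaller than the number of parameters by a factor of order $d$. It then also exists in every submodel obtained by removing interactions. Corollary 1.6 can be read as a universality statement: in this range, the marginal polytope has the face threshold predicted by the Gaussian polytope. It also gives the exact number of random patterns that a network of order $q$ can store as ground states.

Our results do not cover all of Problem 1.2. For fixed $q\ge3$ we determine the exponent $q-1$, but a factor $\log d$ separates Theorems 1.3 and 1.5. We expect Theorem 1.3 to give the right order. For unbounded $q=O(\log d)$ we only prove the existence side, and we do not treat $q=2$ or $q$ proportional to $d$.

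### 1.5 Structure of the paper

Section 2 deduces Theorems 1.3 and 1.4 from three propositions, which are proved in Sections 3 and 4. Section 5 proves Theorem 1.5. The classical inequalities we use are stated in Appendix A.

## 2 Proof of the main results

The argument has three parts.

- (i) Above the threshold, we build a positive measure on $Q$ whose moments are close to $t>1$ times the empirical moments. This forces the sample off every face. The tool is a truncated second moment computation, as in Talagrand's analysis of the $p$-spin model [14], where the constant $b_q$ also appears.
- (ii) Below the threshold, we start from the Hebbian polynomial. Away from the sample it behaves like a random energy model [6], which produces the constant $2\log2$.
- (iii) We then correct this polynomial so that it is exactly constant on the sample and decreases around every sample point. As for dual certificates in sparse recovery [15], the corrections are controlled with random signs. Our problem has no such signs, and we extract them from a group of eight symmetries of $Q$.

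### 2.1 Kernel estimates

Let $\kappa_a(x,y)=\binom da^{-1}\sum_{|S|=a}\chi_S(x)\chi_S(y)$ and $\kappa=\kappa_q$.

**Lemma 2.1.** Let $q\le d/10$, let $x,y$ be at Hamming distance $r$, and let $\rho=\rho(x,y)$.

- (i) For $a\le q$ we have $|\kappa_a|\le s^a$, where $s=(|\rho|+\sqrt{q/d})/(1-q/d)$.
- (ii) We have $\kappa\ge1-2qr/d$. If $r\le d/10$, then $0\le\kappa\le e^{-2qr/d}$.
- (iii) For fixed $a$, we have $\kappa_a=\rho^a+O(1/d)$.

*Proof.* We have $\kappa_0=1$, $\kappa_1=\rho$ and $(d-a)\kappa_{a+1}=d\rho\kappa_a-a\kappa_{a-1}$. This gives (iii). It also gives (i) by induction, since $|\rho|s+q/d\le(1-q/d)s^2$.

A uniform $q$-set meets a given $r$-set with probability at most $qr/d$, which is the first claim in (ii). For the second, the ratios $t_a=\kappa_a/\kappa_{a-1}$ satisfy
$$1-t_{a+1}=\frac{2r+a(1/t_a-1)}{d-a}.$$
By induction, $2r/d\le1-t_a\le4r/d$ for all $a\le q$. ∎

### 2.2 The existence phase: proof of Theorem 1.3

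Let $\bar D=\sum_{a=1}^q\binom da=(1+o(1))D$, and let $m=\frac1n\sum_i\varphi(X_i)$.

**Proposition 2.2 (Inflated moments).** Let $3\le q=o(d)$, and fix $\alpha,t$ with $1<t^2<\alpha b_q$. Let $n=\lceil\alpha\bar D/d\rceil$. There is a function $V:Q\to[0,\infty)$, depending on the sample, such that $\langle V\rangle\to1$ in probability and $\Delta=\mathbb E\|\langle V\varphi\rangle-tm\|^2$ satisfies:

- (a) $9^q\Delta\to0$ if $q\ge5$;
- (b) $\limsup\Delta\le C(t^4\alpha^{-2}+t^6\alpha^{-3})$ if $q\in\{3,4\}$, with $C$ absolute.

*Proof of Theorem 1.3.* By monotonicity we may take $n$ as in the proposition. Consider the event
$$\langle V\rangle\le\frac{1+t}2,\qquad\|\langle V\varphi\rangle-tm\|<\frac{t-1}4\,3^{-q}.\tag{2.1}$$
Suppose that $H=J\cdot\varphi$, with $J\ne0$, exposes the sample, and let $M=\max H=J\cdot m$. Since $\langle H\rangle=0$, hypercontractivity (A.1) gives $M\ge\frac12\langle|H|\rangle\ge\frac123^{-q}\|J\|$. On the event (2.1) we get
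$$\frac{1+t}2M\ge\langle VH\rangle>tM-\frac{t-1}4\,3^{-q}\|J\|\ge\frac{1+t}2M,$$
a contradiction.

For $q\ge5$, (2.1) holds w.h.p. by Markov's inequality. For $q\in\{3,4\}$, take $t=2$ and $\alpha$ large. Then (2.1) fails with probability at most $C\alpha^{-2}+o(1)$, and we let $\alpha\to\infty$. ∎

### 2.3 A group of symmetries

Split $[d]$ into eight parts, indexed by $e\in\mathbb F_2^3$, whose sizes differ by at most one. An element $\gamma\in\Gamma=\mathbb F_2^3$ acts on $Q$ by flipping the parts with $\gamma\cdot e=1$. For $\gamma\neq0$ we have $\rho(x,\gamma x)=O(1/d)$.

Each monomial satisfies $\chi_S(\gamma x)=\sigma(\gamma)\chi_S(x)$ for a unique character $\sigma$ of $\Gamma$, and we then write $S\in\sigma$. For a function $v$ on $Q$, put $v^\sigma(x)=\sum_\gamma\sigma(\gamma)v(\gamma x)$. For kernels we apply this operation to the second variable. Thus
$$\kappa^\sigma(y,x)=\frac8D\sum_{|S|=q,\ S\in\sigma}\chi_S(y)\chi_S(x),\qquad\kappa=\frac18\sum_\sigma\kappa^\sigma .$$
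By Lemma 2.1, the diagonal value $p_\sigma=\kappa^\sigma(x,x)$ is $1+o(1)$.

The influence of the other observations on coordinate $j$ of $X_i$ is measured by
$$N^\sigma_{ij}=\sum_{k\ne i}g_j^\sigma(X_i,X_k),\qquad g_j^\sigma(x,y)=\frac d{qD}\sum_{|S|=q,\ j\in S,\ S\in\sigma}\chi_S(x)\chi_S(y).$$
Indeed,
$$\sum_{k\ne i}\big[\kappa(X_i^{\{j\}},X_k)-\kappa(X_i,X_k)\big]=-\frac{2q}d\sum_\sigma N_{ij}^\sigma.\tag{2.2}$$

### 2.4 The non-existence phase: proof of Theorem 1.4

Fix $\alpha<1/(2\log2)$ with $n\le\alpha D/d$. Choose $t_0\in(\sqrt{2\alpha\log2},1)$, and then $L\ge1$ with $t_0+e^{-2L}<1$. Put $\theta=1/(64L)$ and
$$w_{ij}^\sigma=\frac{2q}d\big(|N^\sigma_{ij}|-\theta\big)_+,\qquad w_{ij}=\sum_\sigma w_{ij}^\sigma .$$
The next two propositions hold under the hypotheses of Theorem 1.4. Their error terms are uniform in $y\in Q$, in $i$, and in the sets $A$ of size $r$ with $1\le r\le Ld/q$.

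**Proposition 2.3 (Equalized Hebbian polynomial).** W.h.p. $\max_i\sum_jw_{ij}=o(1)$, and there is a homogeneous polynomial $H_1$ of degree $q$ with $H_1(X_i)=1$ for all $i$ and

- (a) $H_1(y)\le t_0+\max_k\kappa(y,X_k)_++o(1)$;
- (b) $H_1(X_i^A)\le\kappa(X_i^A,X_i)+16\theta\,\frac{qr}d+\sum_{j\in A}w_{ij}+o\big(\frac{qr}d\big)$.

**Proposition 2.4 (Correction of the slopes).** W.h.p. there is a polynomial $\Psi$ of degree at most $q$ with $\Psi(-y)=(-1)^q\Psi(y)$, $\Psi(X_i)=0$ for all $i$, $\max|\Psi|=o(1)$, and
$$\Psi(X_i^A)\le-\sum_{j\in A}w_{ij}+o\Big(\frac{qr}d\Big).$$

*Proof of Theorem 1.4.* Let $H=H_1+\Psi$, so that $H(X_i)=1$ and $H(-y)=(-1)^qH(y)$. If $1\le r\le Ld/q$, Lemma 2.1(ii) and concavity give $\kappa(X_i^A,X_i)\le1-qr/(2Ld)$. Therefore
$$H(X_i^A)\le1-\Big(\frac1{2L}-\frac1{4L}-o(1)\Big)\frac{qr}d<1 .$$
For even $q$, the same holds around $-X_i$.

Now let $y$ be at distance more than $Ld/q$ from every $X_i$, and also from every $-X_i$ if $q$ is even. Lemma 2.1 gives $\kappa(y,X_k)\le e^{-2L}$ for all $k$. (For odd $q$, $\kappa$ is non-positive within distance $d/10$ of $-X_k$.) Hence $H(y)\le t_0+e^{-2L}+o(1)<1$. ∎

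## 3 Inflating the empirical moments: proof of Proposition 2.2

Let $K(x,y)=\varphi(x)\cdot\varphi(y)/\bar D$. For uniform $X$,
$$\mathbb EK(x,X)=0,\qquad\mathbb E[K(x,X)K(x',X)]=K(x,x')/\bar D.\tag{3.1}$$
Put $\lambda=t\bar D/n$ and $\beta=t\lambda=n\lambda^2/\bar D=(t^2/\alpha+o(1))d$. Fix $\varepsilon\in(0,1)$ with $(1+2\varepsilon)t^2<\alpha b_q$.

### 3.1 A truncated product

Let $\tau=(q/d)^{2/5}$. Lemma 2.1(i), together with $\binom da/\bar D\le(q/(d-q))^{q-a}$, gives
$$|K|\le2s^q\le2\big(3\max(|\rho|,\tau)\big)^q.\tag{3.2}$$
The quantity $d(3\tau)^q$ is decreasing in $q$ in our range, and it tends to $0$ for $q=3$. So $\tilde K=K\mathbf 1\{|\rho|\le\tau\}$ satisfies $d|\tilde K|=o(1)$ uniformly.

Call a quantity *tiny* if it is $O(D^{-p})$ for every fixed $p$. Since $\log D\le q\log(ed/q)$, both $e^{-cd}$ and $e^{-cd\tau^2}$ are tiny. Multiplying by powers of $d$, $\bar D$ or $9^q$ preserves this property. In particular, (3.1) holds for $\tilde K$ up to tiny errors. Define
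$$W(x)=\prod_i\big(1+\lambda\tilde K(x,X_i)\big),\quad Y(x)=\sum_i\tilde K(x,X_i),\quad V=W\,\mathbf 1\{Y\le(1+\varepsilon)t\}.$$
These satisfy $0\le V\le W$ for large $d$.

Below, primes denote evaluation at $x'$, and $K,\rho$ are evaluated at $(x,x')$. By independence,
$$\mathbb EW=1+\text{tiny},\qquad\mathbb E[WW']=(1+\lambda^2K/\bar D)^n(1+\text{tiny}).\tag{3.3}$$
For $|u|\le1$ we have
$$(1+\lambda\tilde K)e^{u\lambda\tilde K}=1+(1+u)\lambda\tilde K+\big(u+u^2/2+o(1)\big)\lambda^2\tilde K^2.$$
Hence, uniformly over $|u|,|u'|\le1$,
$$\log\mathbb E\big[WW'e^{\lambda(uY+u'Y')}\big]=\beta\Big[(1+u)(1+u')K+u+\frac{u^2}2+u'+\frac{u'^2}2\Big]+o(d).\tag{3.4}$$
Chernoff's bound with $(u,u')=(\varepsilon,0)$ yields
$$\mathbb E\big[WW'\mathbf 1\{Y>(1+\varepsilon)t\}\big]\le\exp\big(\beta[(1+\varepsilon)K-\varepsilon^2/2]+o(d)\big).\tag{3.5}$$
The same computation at a single point shows that $\mathbb E[W-V]\le e^{-cd}$. Chernoff's bound with $u=u'=-K_+/(1+K_+)$ yields
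$$\mathbb E[VV']\le\exp\Big((1+2\varepsilon)\beta\frac{K_+}{1+K_+}+o(d)\Big).\tag{3.6}$$

### 3.2 The second moment

A given overlap $\rho$ has probability at most $e^{-dI(\rho)}\le e^{-d\rho^2/2}$. Using (3.2), fix $\zeta>0$ such that $|K|\le\varepsilon^2/8$ and $\beta|K|\le d\rho^2/4+o(1)$ whenever $|\rho|\le\zeta$.

**Large overlaps --** For $|\rho|>\zeta$, the exponent in (3.6) is at most $d(I(\rho)-c)$. For fixed $q$, this follows from $K=\rho^q+o(1)$ and the definition of $b_q$. For $q\to\infty$, it follows because $K\to0$ when $|\rho|$ is bounded away from $1$, while $K_+/(1+K_+)\le1/2$ and $I(\pm1)=\log2$. These overlaps thus contribute a tiny amount to $\langle\mathbb E[VV']\rangle$.

**Small overlaps --** For $|\rho|\le\zeta$, (3.5) shows that $\mathbb E[VV']=\mathbb E[WW']+\text{tiny}$. By (3.3), the range $\tau<|\rho|\le\zeta$ contributes at most $Cde^{-d\tau^2/4}$, which is tiny. For $|\rho|\le\tau$ we have $\beta|K|=o(1)$, so
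$$(1+\lambda^2K/\bar D)^n=1+\beta K+\frac{n-1}{2n}\beta^2K^2+O(\beta^3|K|^3),$$
with an absolute constant.

Recall that $\langle K\rangle=0$ and $\langle K^2\rangle=1/\bar D$. We obtain $\mathbb E\langle V\rangle^2=1+O(\beta^2/\bar D)+\text{tiny}$. As $\mathbb E\langle V\rangle=1+\text{tiny}$, this proves that $\langle V\rangle\to1$ in probability. Similarly,
$$\mathbb E\|\langle V\varphi\rangle\|^2=\bar D\big\langle K\,\mathbb E[VV']\big\rangle\le\beta+\beta^2\bar D|\langle K^3\rangle|+C\beta^3\bar D\langle K^4\rangle+\text{tiny}.$$
On the other hand,
$$\mathbb E[\langle V\varphi\rangle\cdot m]=\bar D\big\langle\mathbb E[V(x)K(x,X_1)]\big\rangle=\lambda+\text{tiny},\qquad\mathbb E\|m\|^2=\bar D/n .$$
Since $t\lambda=t^2\bar D/n=\beta$, the leading terms cancel, and
$$\Delta\le\beta^2\bar D|\langle K^3\rangle|+C\beta^3\bar D\langle K^4\rangle+\text{tiny}.\tag{3.7}$$

By (A.1), $|\langle K^3\rangle|\le C^q\bar D^{-3/2}$ and $\langle K^4\rangle\le C^q\bar D^{-2}$. Using $\bar D\ge(d/q)^q$, we get
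$$9^q\Delta\le d^2(Cq/d)^{q/2}+d^3(Cq/d)^q+o(1),$$
which tends to $0$ for $5\le q=o(d)$. This is (a).

For $q\in\{3,4\}$, note that $\bar D\langle K^3\rangle=\mathbb P[1\le|S\triangle T|\le q]$, where $S,T$ are independent and uniform among the sets of size $1$ to $q$. On this event, $|S\cap T|+(q-|S|)+(q-|T|)\ge2$. Each unit in this sum costs a factor $O(1/d)$, so the probability is $O(d^{-2})$. Also $\bar D\langle K^4\rangle=O(d^{-3})$. Now (3.7) gives (b). ∎

## 4 Correcting the Hebbian polynomial

For a homogeneous polynomial $v$ of degree $q$, put $\|v\|^2=D\langle v^2\rangle$. Then $|v|\le\|v\|$ on $Q$ by the Cauchy–Schwarz inequality, and $\|\kappa(y,\cdot)\|=1$.

### 4.1 Interpolation with unused signs

Choose a representative in each $\Gamma$-orbit and write $X_k=\gamma_kU_k$. The $\gamma_k$ are independent, uniform on $\Gamma$, and independent of $U=(U_k)$. For a subgroup $\Lambda$ of characters, let $\mathcal F_\Lambda$ be generated by $U$ and the signs $\sigma(\gamma_k)$, $\sigma\in\Lambda$. If $\sigma\notin\Lambda$, then the signs $\sigma(\gamma_k)$ are independent and uniform given $\mathcal F_\Lambda$.

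Let $G^\sigma=(\kappa^\sigma(X_k,X_l)/p_\sigma)_{k,l}$. Its spectrum depends only on $U$. When $G^\sigma$ is invertible, the *$\sigma$-interpolant* of $a\in\mathbb R^n$ is
$$R=\sum_kc_k\kappa^\sigma(\cdot,X_k),\qquad c=(p_\sigma G^\sigma)^{-1}a .$$
It is homogeneous of degree $q$ and satisfies $R(X_k)=a_k$.

**Lemma 4.1.** Let $\sigma\notin\Lambda$. Suppose that $a$, a function $v$, and a set $B\subseteq[n]$ are $\mathcal F_\Lambda$-measurable. On the event $\|G^\sigma-\mathrm{Id}\|\le1/2$, with conditional probability at least $1-2e^{-u}$,
$$\Big|\sum_{k\in B}c_kv^\sigma(X_k)\Big|\le C\|a\|_\infty\Big(u\sum_{k\in B}v^\sigma(X_k)^2\Big)^{1/2}.$$

*Proof.* Let $\epsilon_k=\sigma(\gamma_k)$ and $b_k=v^\sigma(U_k)\mathbf 1\{k\in B\}$. Let $G_0$ be the matrix $G^\sigma$ built from $U$. Then $G^\sigma_{kl}=\epsilon_k\epsilon_l(G_0)_{kl}$ and $v^\sigma(X_k)=\epsilon_kv^\sigma(U_k)$. So the sum equals $p_\sigma^{-1}\sum_l\epsilon_la_l(G_0^{-1}b)_l$, and Hoeffding's inequality applies. ∎

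We will also use the lemma for $v=\kappa(X_i^A,\cdot)-\kappa(X_i,\cdot)$ and $v=\kappa(X_i,\cdot)$. This is legitimate, because replacing $X_i$ by $U_i$ only changes the sign of $v^\sigma$.

### 4.2 Sums over remote observations

For the rest of Section 4 we work under the hypotheses of Theorem 1.4. A quantity is *negligible* if it is at most $e^{-cq}$. Since $q\gg\log d$, this notion is stable under multiplication by powers of $d$. Note also that $n/D\le1/d$ and $\log D=o(d)$.

Say that $x$ is *remote* from $y$ if $|\rho(y,\gamma x)|<0.8$ for all $\gamma$. In that case $|\kappa(y,\gamma x)|\le0.9^q$ by Lemma 2.1(i). With probability $1-e^{-cd}$, we have $|\rho(X_k,\gamma X_l)|\le0.1$ for all $k\ne l$ and all $\gamma$, and we work on this event.

For each $y$, at most one observation then fails to be remote from $y$. We call its index $i(y)$, with the convention that terms involving $i(y)$ are absent if there is none. The index $i(y)$ depends only on $U$, and $i(X_i^A)=i$ whenever $|A|\le d/10$.

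**Lemma 4.2.** Let $v$ be a fixed linear combination of at most $d^2$ functions $\kappa(y_l,\cdot)$, with coefficients bounded by $d$. Let $B$ be the set of $k$ such that $X_k$ is remote from every $y_l$. For $1\le u\le10d$, with probability at least $1-3e^{-u}$,
$$\Big|\sum_{k\in B}v(X_k)\Big|\le\|v\|\sqrt{2un/D}+\text{negligible},\qquad\sum_{k\in B}v(X_k)^2\le\frac{2n}D\|v\|^2+\text{negligible}.$$

*Proof.* The variables $v(X_k)\mathbf 1\{k\in B\}$ are i.i.d., bounded by $d^30.9^q$, and have second moment at most $\|v\|^2/D$. Their mean is $O(e^{-cd})$, because $\langle v\rangle=0$ and $\mathbb P[k\notin B]\le e^{-cd}$. Apply Bernstein's inequality to them and to their squares. ∎

When $v$ depends on $X_i$, we condition on $X_i$ and apply the lemma to the other observations.

**Lemma 4.3.** W.h.p. the following hold for all $y,i,j,\sigma$, with $r=|A|$.

- (E1) $\big|\sum_{k\ne i(y)}\kappa(y,X_k)\big|\le t_0$.
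- (E2) $\sum_{k\ne i(y)}\kappa^\sigma(y,X_k)^2\le C/d$.
- (E3) $\sum_{k\ne i}\big(\kappa^\sigma(X_i^A,X_k)-\kappa^\sigma(X_i,X_k)\big)^2\le Cqr/d^2$ for $1\le r\le d/10$.
- (E4) $\big|\sum_{k\ne i}\kappa^\sigma(X_i,X_k)\big|\le C\sqrt{(\log D)/d}$.
- (E5) For $1\le r\le Ld/q$,
$$\sum_{k\ne i}\big[\kappa(X_i^A,X_k)-\kappa(X_i,X_k)\big]=-\frac{2q}d\sum_{j\in A}\sum_\sigma N^\sigma_{ij}+o\Big(\frac{qr}d\Big).$$
- (E6) $\sum_{k\ne i}g_j^\sigma(X_i,X_k)^2\le2/q$.
- (E7) $\sum_jw_{ij}=o(1)$.
- (E8) $\|G^\sigma-\mathrm{Id}\|\le1/2$.

*Proof.* Items (E1) to (E7) follow from Lemma 4.2 and union bounds.

For (E1), take $u=(\log2+\epsilon)d$ with $\epsilon$ small. For (E2) and (E3), take $u=2d$, and use $\|\kappa(x^A,\cdot)-\kappa(x,\cdot)\|^2\le4qr/d$. For (E4), take $u=C\log D$. For (E6), take $u=d$ and note that
$$g_j^\sigma(x,\cdot)=\frac d{16q}\big[\kappa^\sigma(x,\cdot)-\kappa^\sigma(x^{\{j\}},\cdot)\big],\qquad\|g^\sigma_j(x,\cdot)\|^2\le d/q .$$

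For (E5), use (2.2) and apply the lemma to
$$v=\kappa(X_i^A,\cdot)-\kappa(X_i,\cdot)-\sum_{j\in A}\big[\kappa(X_i^{\{j\}},\cdot)-\kappa(X_i,\cdot)\big].$$
Let $h=|S\cap A|$ for a uniform $q$-set $S$. Then
$$\|v\|^2=\mathbb E\big((-1)^h-1+2h\big)^2\le8\,\mathbb E[h(h-1)]\le8(qr/d)^2 .$$
There are $e^{o(d)}$ pairs $(i,A)$, so some $u=o(d)$ suffices.

For (E7), let $r_0=\lceil\sqrt{d/q}\rceil$. For $|A|=r_0$ and any choice of signs, the function $v=\sum_{j\in A}\pm g_j^\sigma(X_i,\cdot)$ has $\|v\|^2\le(d/q)^2\mathbb Eh^2\le2r_0d/q$. Taking $u=2\log D+2r_0\log(2d)$ gives, for all such $A$,
$$\sum_{j\in A}|N_{ij}^\sigma|\le2\sqrt{r_0u/q}+\text{negligible}=o(r_0).$$
So fewer than $r_0$ indices $j$ have $|N^\sigma_{ij}|>\theta$, and $\sum_jw^\sigma_{ij}\le2qr_0/d=o(1)$.

Finally, (E2) fails with probability at most $e^{-cd}$, so $\mathbb E\max_k\sum_{l\ne k}(G^\sigma_{kl})^2\le C/d$. By (A.4), $\mathbb E\|G^\sigma-\mathrm{Id}\|\le C\sqrt{(\log D)/d}\to0$. This gives (E8). ∎

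**Lemma 4.4 (Size of an interpolant).** Let $\sigma\notin\Lambda$, let $a$ be $\mathcal F_\Lambda$-measurable, and let $R$ be its $\sigma$-interpolant. Assume (E2), (E3) and (E8), which depend only on $U$. With conditional probability $1-O(d^{-3})$,
$$\max|R|\le C\|a\|_\infty,\qquad|R(X_i^A)-R(X_i)|\le C\|a\|_\infty\frac{qr}d\sqrt{\log(ed/q)}$$
for all $i$ and all $A$ with $1\le r=|A|\le d/10$.

*Proof.* Write $R(y)=c_{i(y)}\kappa^\sigma(y,X_{i(y)})+T(y)$. Lemma 4.1 with $u=d$, together with (E2), gives $|T(y)|\le C\|a\|_\infty$ for all $y$. Evaluating at $y=X_i$ gives $|c_i|\le C\|a\|_\infty$, and the first bound follows.

For the second, $|\kappa^\sigma(X_i^A,X_i)-\kappa^\sigma(X_i,X_i)|\le16qr/d$. To bound $T(X_i^A)-T(X_i)$, use (E3) and Lemma 4.1 with $u=2\log(Dd^r)+5\log d\le Cqr\log(ed/q)$. ∎

### 4.3 Proof of Proposition 2.3

Let $H_0=\sum_k\kappa(\cdot,X_k)$. Then
$$H_0(X_i)=1-\sum_\sigma a_i^\sigma,\qquad a_i^\sigma=-\frac18\sum_{k\ne i}\kappa^\sigma(X_i,X_k).$$
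The vector $a^\sigma$ is measurable with respect to $\mathcal F_{\{1,\sigma\}}$. Let $R_\sigma$ be its $\sigma'$-interpolant, for some $\sigma'\notin\{1,\sigma\}$, and set
$$H_1=H_0+\sum_\sigma R_\sigma .$$
Then $H_1(X_i)=1$ for all $i$. By (E4), $\|a^\sigma\|_\infty^2\log(ed/q)\le C(q/d)\log^2(ed/q)\to0$. Lemma 4.4 thus gives $\max|R_\sigma|=o(1)$ and $R_\sigma(X_i^A)-R_\sigma(X_i)=o(qr/d)$.

Now (a) follows from (E1). Part (b) follows from (E5) and the inequality $\frac{2q}d|N_{ij}^\sigma|\le\frac{2q}d\theta+w_{ij}^\sigma$, summed over $j\in A$ and the eight characters. The bound on $\sum_jw_{ij}$ is (E7). ∎

### 4.4 Proof of Proposition 2.4

We build one correction for each pair $(j,\sigma)$. Let $\kappa^{(j)}$ be the kernel of degree $q-1$ on the coordinates other than $j$, and put
$$f_j(y,x)=\tfrac12\big(\rho(y,x)-y_jx_j\big)\,\kappa^{(j)}(y,x).$$
As a function of $y$, this has degree at most $q$ and the parity of $q$. Moreover $|f_j|\le|\kappa^{(j)}|$, and Lemma 2.1(ii) gives
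$$f_j(x,x)=0,\qquad f_j(x^A,x)=\mathbf 1\{j\in A\}+O(qr/d).\tag{4.1}$$
Choose a character $\sigma'\notin\{1,\sigma\}$ and define
$$\Psi_{j\sigma}=-\sum_kw_{kj}^\sigma\,f_j^{\sigma'}(\cdot,X_k).$$
The main point is that, at any $y$, only the term $k=i(y)$ matters. This needs an argument, because the weights depend on the sample.

**Lemma 4.5.** W.h.p., $\big|\sum_{k\ne i(y)}w^\sigma_{kj}f_j^{\sigma'}(y,X_k)\big|$ is negligible, uniformly in $y,j,\sigma$.

*Proof.* We first bound the Euclidean norm of the summands, using the randomness of the $j$-th coordinates $\xi=(X_{kj})_{k\le n}$. We then sum them, using the signs $\sigma'(\gamma_k)$.

**Bounding the norm --** Let $M=(\kappa^{(j)}(X_k,X_l))_{k,l}$. Since $n\le\binom{d-1}{q-1}$, (A.3) shows that w.h.p. $\|M\|\le d$ for all $j$.

For $k\ne l$, write $g_j^\sigma(X_k,X_l)=\xi_k\xi_lE_{kl}$, and set $E_{kk}=0$. Then $|N^\sigma_{kj}|=|(E\xi)_k|$. The matrix $E$ is the off-diagonal part of a positive semidefinite matrix that is dominated by $M$ and has constant diagonal. Hence $\|E\|\le\|M\|$.

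Fix $y$, and put
$$z_k=\sum_\gamma|\kappa^{(j)}(y,\gamma X_k)|,\qquad\tilde z_k=z_k\mathbf 1\{z_k\le8\cdot0.9^{q-1}\}.$$
For $k\ne i(y)$, Lemma 2.1(i) gives $|f_j^{\sigma'}(y,X_k)|\le z_k=\tilde z_k$. The kernel $\kappa^{(j)}$ is an inner product of unit vectors, so $\sum_kz_k^2\le64\|M\|$.

None of $M,E,\tilde z$ depends on $\xi$, and neither does (E6) for this $j$. Condition on the other coordinates, assuming (E6) and $\|M\|\le d$. Consider
$$F(\xi)=\Big(\sum_k\tilde z_k^2\big(|(E\xi)_k|-\theta\big)_+^2\Big)^{1/2}.$$
This function is convex, with Lipschitz constant at most $8\cdot0.9^{q-1}d$, which is negligible. By (E6) and Hoeffding's inequality, $\mathbb P[|(E\xi)_k|>u]\le2e^{-qu^2/4}$. Hence $\mathbb E_\xi F^2\le Cde^{-q\theta^2/4}$ is negligible too.

By (A.2), $F$ is negligible except with probability $Ce^{-cd^2}$. A union bound over $y,j,\sigma$ shows that w.h.p. all the vectors $\big(w_{kj}^\sigma f_j^{\sigma'}(y,X_k)\big)_{k\ne i(y)}$ have negligible norm.

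**Summing --** We have $f_j^{\sigma'}(y,X_k)=\sigma'(\gamma_k)f_j^{\sigma'}(y,U_k)$, while the weights $w^\sigma_{kj}$ and the index $i(y)$ are $\mathcal F_{\{1,\sigma\}}$-measurable. By Hoeffding's inequality, the sum is at most $d$ times the norm, except with probability $2e^{-d^2/2}$. A second union bound finishes the proof. ∎

We now conclude. If $y$ is within distance $d/10$ of $X_i$, the seven terms with $\gamma\ne0$ in $f_j^{\sigma'}(y,X_i)$ are negligible by Lemma 2.1(i). Combining Lemma 4.5, (4.1) and (E7), we find that:

- the values $\Psi_{j\sigma}(X_i)$ are negligible;
- $\max\big|\sum_{j,\sigma}\Psi_{j\sigma}\big|\le8\max_i\sum_jw_{ij}+\text{negligible}=o(1)$;
- $\sum_{j,\sigma}\Psi_{j\sigma}(X_i^A)=-\sum_{j\in A}w_{ij}+o(qr/d)$ for $1\le r\le Ld/q$.

It remains to cancel the values on the sample exactly. Since $f_j^{\sigma'}(X_i,X_k)=\sigma'(\gamma_i)\sigma'(\gamma_k)f_j^{\sigma'}(U_i,U_k)$, the vector $(\Psi_{j\sigma}(X_i))_i$ is $\mathcal F_\Lambda$-measurable, where $\Lambda$ is generated by $\sigma$ and $\sigma'$.

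The group $\Gamma$ has eight characters, so some $\sigma''$ lies outside $\Lambda$. Let $R_{j\sigma}$ be the $\sigma''$-interpolant of this vector. By Lemma 4.4 and a union bound over the $8d$ pairs $(j,\sigma)$, all the $R_{j\sigma}$ are uniformly negligible w.h.p. The polynomial
$$\Psi=\sum_{j,\sigma}(\Psi_{j\sigma}-R_{j\sigma})$$
has all the required properties. ∎

## 5 Fixed order: proof of Theorem 1.5

Fix $q\ge3$ and let $\alpha=nd/D$, so that $\alpha\log d\to0$. We show that the polynomial $H_1=H_0+\sum_\sigma R_\sigma$ of Section 4.3 already works, with no correction of the slopes. Constants may now depend on $q$. The following replaces Lemma 4.2.

**Lemma 5.1.** Let $v$ be a fixed homogeneous polynomial of degree $q$. With probability at least $1-3e^{-u}$,
$$\Big|\sum_kv(X_k)\Big|\le C\|v\|\Big(\sqrt{\frac{u\alpha}d}+\frac ud\Big),\qquad\sum_kv(X_k)^2\le C\|v\|^2\,\frac{\alpha+u}d .$$

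*Proof.* Let $\|v\|=1$ and $Z=v(X_1)$. Then $|Z|\le1$, $\mathbb EZ=0$ and $\mathbb EZ^2=1/D$. By (A.1), for $z\le1$,
$$\mathbb P[|Z|\ge z]\le Ce^{-c(z^2D)^{1/q}}\le Ce^{-cdz}.$$
Also $\|Z\|_4^2\le C/D$. By the Cauchy–Schwarz inequality, $\mathbb E[Z^2e^{c_0d|Z|}]\le C/D$ for a small $c_0>0$. Hence $\mathbb Ee^{\lambda Z}\le1+C\lambda^2/D$ for $|\lambda|\le c_0d$, and $\mathbb Ee^{c_0dZ^2}\le1+Cd/D$. Chernoff's bound gives both claims. ∎

**The interpolants --** Apply Lemma 5.1 with $u=C\log d$, conditionally on $X_i$. W.h.p. we get $\|a^\sigma\|_\infty=o(d^{-1/2})$. We also get $\mathbb E\max_k\sum_{l\ne k}(G^\sigma_{kl})^2\le C(\log d)/d$, so (E8) holds w.h.p. by (A.4). In particular $\sum_k\kappa^\sigma(y,X_k)^2\le C$ for every $y$ and $\sigma$.

Lemma 4.1 with $u=d$ now gives $\max|R_\sigma|=o(1)$. Applied with $B=\{i\}$, $v=\kappa(X_i,\cdot)$ and $u=C\log d$, it shows that all coefficients $c_i$ of $R_\sigma$ are $o(1)$.

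**Points close to the sample --** For $|A|=r\geq 1$, let $u_r=C(r\log(ed/r)+\log d)$, which is enough for a union bound over all $(i,A)$. The function $v=\kappa(X_i^A,\cdot)-\kappa(X_i,\cdot)$ has $\|v\|^2\le4qr/d$. By Lemma 5.1, w.h.p.,
$$\Big|\sum_{k\ne i}v(X_k)\Big|\le C\,\frac rd\Big(\sqrt{\frac{\alpha u_r}r}+\frac{u_r}{\sqrt{rd}}\Big).\tag{5.1}$$
Lemmas 4.1 and 5.1 bound the increments of the interpolants, the term $k=i$ being treated separately:
$$|R_\sigma(X_i^A)-R_\sigma(X_i)|\le o(1)\,\frac rd+o(d^{-1/2})\,\frac{u_r\sqrt r}d=o\Big(\frac rd\Big).$$
We have $\alpha u_r/r\le C\alpha\log d=o(1)$ and $u_r/\sqrt{rd}\le C\sqrt{r/d}\,\log(ed/r)+o(1)$. So there is a small $\zeta>0$ such that, for $r\le\zeta d$, the right side of (5.1) is at most $r/d$.

By Lemma 2.1(ii), $qr/d\le1-\kappa(X_i^A,X_i)\le2qr/d$ in this range. Therefore $0\le H_1(X_i^A)<1$ for $1\le r\le\zeta d$, if $\zeta$ is small enough. Points close to $-X_i$ are handled by the parity of $H_1$.

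**The remaining points --** Let $y$ satisfy $|\rho(y,X_k)|\le1-2\zeta$ for all $k$. Put $\tilde\kappa=\kappa\mathbf 1\{|\rho|\le\tau\}$ for a small constant $\tau$, and let $\lambda=d/\zeta$. By Lemma 2.1(i), $|\tilde\kappa|\le C\tau\rho^2+Cd^{-3/2}$. So $\lambda|\tilde\kappa|\le d\rho^2/8+1$ if $\tau$ is small enough.

We have $\langle e^{d\rho^2/4}\rangle\le\sqrt2$, $\langle\kappa^4\rangle\le C/D^2$ and $|\langle\tilde\kappa\rangle|\le e^{-cd}$. It follows that $\langle e^{\lambda\tilde\kappa}\rangle\le1+C\lambda^2/D$. Thus
$$\mathbb P\Big[\sum_k\tilde\kappa(y,X_k)\ge\zeta\Big]\le e^{-d+o(d)},$$
and w.h.p. this event occurs for no $y\in Q$.

W.h.p. all overlaps between distinct observations are $o(1)$. For any bounded number of observations, this gives $\sum_k\rho(y,X_k)^2\le1+o(1)$. Hence at most $2/\tau^2$ observations have $|\rho(y,X_k)|>\tau$. By Lemma 2.1(iii), their total contribution to $H_0(y)$ is at most $(1-2\zeta)^{q-2}+o(1)$. Altogether,
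$$H_1(y)\le1-2\zeta+\zeta+o(1)<1 .$$
Since $H_1(X_i)=1$ for all $i$, the theorem follows. ∎

## Appendix A: Classical inequalities

We use the inequalities of Hoeffding and Bernstein in their standard forms [5], together with the following four results.

**(A.1) Hypercontractivity** [12, Chapter 9]. If $f:Q\to\mathbb R$ has degree at most $q$, then $\|f\|_p\le(p-1)^{q/2}\|f\|_2$ for $p\ge2$. Consequently $\|f\|_2\le3^q\|f\|_1$, and $\mathbb P[|f|\ge z\|f\|_2]\le C_q\exp(-c_qz^{2/q})$.

**(A.2) Talagrand's inequality** [5, Chapters 6–7]. If $F:\mathbb R^n\to\mathbb R$ is convex and $\ell$-Lipschitz, and $\xi$ is uniform on $\{-1,1\}^n$, then $\mathbb P[F(\xi)\ge\mathbb EF(\xi)+u\ell]\le Ce^{-cu^2}$.

**(A.3) Matrix Chernoff bound** [16]. Let $v_1,\dots,v_n\in\mathbb R^N$ be independent unit vectors with $\mathbb Ev_kv_k^{\mathsf T}=\mathrm{Id}/N$ and $n\le N$. Their Gram matrix $M$ satisfies $\mathbb P[\|M\|\ge u]\le N(e/u)^u$ for $u\ge e$.

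**(A.4) Gram matrices of independent vectors** [17, Theorem 5.62]. In the setting of (A.3), let $\delta^2=\log n\cdot\mathbb E\max_k\sum_{l\ne k}M_{kl}^2$. If $\delta\le1$, then $\mathbb E\|M-\mathrm{Id}\|\le C\delta$.
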